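\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\VV}{\mathcal{V}}
\newcommand{\br}[1]{\langle #1\rangle}

\begin{document}
\title{\bf\Large Superharmonic vectors, loops, and a short proof of the tail decay rates of a Markov modulated two dimensional reflecting random walk}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A 2d-QBD process is a skip-free reflecting random walk on the lattice quadrant, modulated by a finite background chain. Under a structural assumption on the boundary, Miyazawa (2015) determined the convergence domain of its stationary moment generating function and the decay rate of its marginal tail in every direction.

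We give a short, self-contained proof of this theorem. The lower bounds come from repeating at most two fixed finite loops, which are found by counting and a separating hyperplane. The upper bounds come from two test functions and Jensen's inequality. No rate matrix, Wiener--Hopf factorization, change of measure or large deviation theorem is used.

The structural assumption enters only at the end, where a maximum principle identifies two constants. We also recover Miyazawa's criterion for a superharmonic vector and his result on the two node generalized Jackson network.
\end{abstract}

\section{Introduction}

Let $(L,J)$ have the stationary distribution of a 2d-QBD process, where $L=(L_1,L_2)\in\Z_+^2$ is the position and $J$ is the background state, or phase. We are concerned with the limits of
\begin{equation}\label{ratios}
 \frac1n\log\PP(L_i>n,\ L_{3-i}=\ell,\ J=k)
 \qquad\text{and}\qquad
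 \frac1x\log\PP(c_1L_1+c_2L_2>x).
\end{equation}
The main theorem of Miyazawa \cite[Theorem 3.3]{M15} gives the second limit for every direction $c\ge0$, together with the convergence domain of the moment generating function of $L$. Our aim is a simpler proof of it.

The proof in \cite{M15} has three parts.
\begin{itemize}
\item[1)] Upper bounds are derived from a stationary inequality for moment generating functions and the iteration of Kobayashi and Miyazawa \cite{KM14}.
\item[2)] Lower bounds in the interior use Cram\'er's theorem for Markov additive processes and cyclic permutations of paths.
\item[3)] Lower bounds along the axes follow Miyazawa \cite{M09} and Ozawa \cite{O13}. They use an infinite dimensional rate matrix, the Wiener--Hopf factorization, a recurrence classification and a division into three categories.
\end{itemize}
Later work has gone further, with substantial machinery. Ozawa and Kobayashi \cite{OK18} and Ozawa \cite{O22} combine matrix analytic and complex analytic methods to obtain exact asymptotics and the decay rates of point probabilities. For generalized Jackson networks, Miyazawa \cite{M17} uses exponential martingales and change of measure, and Puhalskii \cite{P26} studies large deviations and optimal trajectories. Without modulation, the quadrant is treated by large deviations in \cite{BM01}, and by Lyapunov functions and analytic continuation in \cite{I23}.

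We replace 2) and 3) by one observation. If an exponentially weighted kernel has no superharmonic vector, then some finite loop has weight greater than one (Lemma~\ref{loop}). Repeating that loop bounds the stationary probabilities from below along a lattice ray. Because the loop has a fixed length, it is easy to keep it away from the boundary. In place of 1) we use a fractional power of a superharmonic function, followed by one convexity argument. This needs no iteration, no categories and no drift criterion for stability.

The result is Theorem~\ref{main}, which gives the domain and both limits in \eqref{ratios} without the structural assumption of \cite{M15}. Theorem~\ref{ident} shows that, under that assumption, our constants are those of \cite{M15}. Together they prove Theorem 3.3 of \cite{M15} and the logarithmic limit in its Theorem 3.2. We also reprove its Theorems 2.2 and 4.2. The statements on constant prefactors in its Theorem 3.2 are not needed for these results, and we do not treat them.

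Several ingredients are borrowed. The description of decay rates through half-plane kernels, with no structural assumption, is due to Ozawa \cite{O13,O22}; see also \cite{I01}. Paths that follow an axis and then cross the interior are familiar from \cite{BM01}. Replacing change of measure by supermultiplicativity and convex duality is a known route to Cram\'er's theorem \cite{CP11}. Other credits are given where they apply. What we claim as new is the proof.

Section 2 deals with nonnegative matrices, Section 3 with the 2d-QBD process and Section 4 with the Jackson network. Section 5 has concluding remarks, and the appendix settles a borderline case in which the decay rate is zero.

We write $\HH=\{-1,0,1\}$, $\br{\cdot,\cdot}$ for the inner product and $e_1,e_2$ for the unit vectors of $\R^2$. Inequalities between vectors, strict ones included, hold in every entry.

\section{Nonnegative matrices and QBD block structure}

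\subsection{Superharmonic vectors and loops}

A \emph{superharmonic vector} of a nonnegative matrix $M$ is a vector $y$ with finite positive entries such that $My\le y$.

Let $\{M_v;\,v\in\HH^d\}$ be nonnegative matrices on a common countable index set such that $M(\theta)=\sum_v e^{\br{\theta,v}}M_v$ is irreducible. Expand
\[
 M(\theta)^n=\sum_{v\in\Z^d}e^{\br{\theta,v}}M^{(n)}_v .
\]
A \emph{loop} at $k$ of length $n\ge1$ is a pair $(v,p)$ with $0<p\le[M^{(n)}_v]_{kk}$. For a Markov additive process, this says that after $n$ steps the background state is back at $k$ and the displacement is $v$, with probability at least $p$. If $(v,p)$ and $(v',p')$ are loops at $k$, so is $(v+v',pp')$.

\begin{lemma}\label{loop}
Fix an index $k$. Then $M(\theta)$ has a superharmonic vector if and only if $pe^{\br{\theta,v}}\le1$ for every loop $(v,p)$ at $k$. In particular, the set of such $\theta$ is closed and convex.
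\end{lemma}

\begin{proof}
If $y$ is superharmonic, then $pe^{\br{\theta,v}}y_k\le[M(\theta)^ny]_k\le y_k$.

Conversely, the condition gives $[M(\theta)^n]_{kk}\le(2n+1)^d$, since there are at most that many displacements. We now use the first passage construction of Vere-Jones \cite{V67}. Let $r_n$ be the total $M(\theta)$-weight of the paths from $k$ that first return to $k$ at time $n$. For $0<u<1$,
\[
 \sum_{j\ge0}\Big(\sum_{n\ge1}r_nu^n\Big)^j=\sum_{n\ge0}u^n[M(\theta)^n]_{kk}<\infty,
\]
so $\sum_nr_n\le1$. Put $y_k=1$. For $j\ne k$, let $y_j$ be the total weight of the paths from $j$ stopped at their first visit to $k$. Then $[M(\theta)y]_j=y_j$ for $j\ne k$, and $[M(\theta)y]_k=\sum_nr_n\le y_k$. By irreducibility $y$ is positive, and it is finite because $[M(\theta)^n]_{kj}\,y_j\le y_k$ for all $n$.
\end{proof}

When the index set is finite, we use the following standard facts. The matrix $M(\theta)$ has a superharmonic vector if and only if its Perron--Frobenius eigenvalue is at most one. This eigenvalue is simple, so it and its normalized positive right eigenvector are real analytic in $\theta$. The eigenvalue is also convex in $\theta$ \cite{K61}.

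\subsection{QBD block structure}

Consider an irreducible nonnegative matrix
\[
 K=\begin{pmatrix}
 B_0&B_1\\
 B_{-1}&A_0&A_1\\
 &A_{-1}&A_0&A_1\\
 &&\ddots&\ddots&\ddots
 \end{pmatrix}
\]
with finite blocks, where the $A_j$ are $m\times m$. Its block rows are called levels $0,1,2,\dots$. Assume that $A(\theta)=\sum_{j\in\HH}e^{j\theta}A_j$ is irreducible, and denote its Perron--Frobenius eigenvalue and eigenvector by $\gamma(\theta)$ and $h(\theta)$.

\begin{lemma}\label{growth}
{\rm(a)} At each phase $k$, the family $\{A_j\}$ has loops with $v>0$ and loops with $v<0$. Hence $\{\gamma\le1\}$ is compact.

{\rm(b)} If $y=(y_0,y_1,\dots)$ is superharmonic for $K$, then for each $k$ the number
$\eta=\liminf_{n}n^{-1}\log y_n(k)$ is finite and satisfies $\gamma(\eta)\le1$.
\end{lemma}

\begin{proof}
(a) There is a path of $K$ from level $1$ to level $m+1$ that avoids level $0$. Two of its first visits to the levels $1,\dots,m+1$ have the same phase, which gives a loop with $v>0$ at that phase. To get one at $k$, go from $k$ to that phase, repeat the loop often enough, and return. A downward path gives $v<0$ in the same way. Compactness follows from Lemma~\ref{loop}.

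(b) For a loop $(v,p)$ at $k$, we have $p\,y_{n+v}(k)\le y_n(k)$ whenever $n$ exceeds its length. Iterating gives $\eta\le-v^{-1}\log p$ if $v>0$ and $\eta\ge-v^{-1}\log p$ if $v<0$, while $p\le1$ if $v=0$. Thus $\eta$ is finite by (a), and $pe^{\eta v}\le1$ for every loop. Apply Lemma~\ref{loop}.
\end{proof}

That $\{\gamma\le1\}$ is nonempty in (b) is Lemma 2.3 of \cite{M15}, which extends a result of Kijima \cite{K93}.

\subsection{The tractable condition}

Call a positive vector \emph{$\theta$-geometric} if it has the form $(h^{(0)},e^{\theta}h,e^{2\theta}h,\dots)$. Let $\Gamma_{0+}$ be the set of $\theta$ for which $K$ has a $\theta$-geometric superharmonic vector. In \cite{M15} this set is defined by the existence of $h>0$ with
\begin{equation}\label{canon}
 A(\theta)h\le h,\qquad
 \big(B_{-1}(I-B_0)^{-1}B_1+A_0+e^\theta A_1\big)h\le h,
\end{equation}
where $(I-B_0)^{-1}=\sum_nB_0^n$. The two definitions agree. Indeed, the inequality at level $0$ gives $h^{(0)}\ge e^\theta(I-B_0)^{-1}B_1h$, and then the other levels give \eqref{canon}. For the converse, define $h^{(0)}$ by equality. Irreducibility makes the series finite and $h^{(0)}$ positive.

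The following is Assumption 2.1 of \cite{M15}, which we need only at the roots of $\gamma=1$.

\begin{assumption}\label{A1}
Whenever $\gamma(\theta)=1$, there is a $\theta$-geometric vector $f$ with $h=h(\theta)$ such that $[Kf]_0=c_0f_0$ and $[Kf]_1=c_1f_1$, where at least one of the numbers $c_0,c_1$ equals one.
\end{assumption}

\begin{theorem}\label{superh}
Suppose that Assumption~\ref{A1} holds.

{\rm(a)} If $\gamma(\theta)=1$, then $\theta\in\Gamma_{0+}$ if and only if $c_0,c_1\le1$.

{\rm(b)} $K$ has a superharmonic vector if and only if $\Gamma_{0+}\neq\emptyset$. In that case $\theta_-=\min\{\theta;\,\gamma(\theta)\le1\}$ exists, satisfies $\gamma(\theta_-)=1$, and belongs to $\Gamma_{0+}$.
\end{theorem}

\begin{proof}
We first show that the vector $f$ of Assumption~\ref{A1} is superharmonic as soon as the entrywise ratio $f/y$ attains a maximum $\rho$ for some superharmonic $y$. Since $Kf=f$ at all levels but possibly one, where $Kf$ is a multiple of $f$, either $Kf\le f$ or $Kf\ge f$. In the second case $z=\rho y-f\ge0$ satisfies $Kz\le z$ and has a zero entry. By irreducibility $z=0$, so again $Kf\le f$.

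If $y$ is $\theta$-geometric, then $f/y$ takes finitely many values. This proves (a).

For (b), only necessity needs proof, so let $y$ be superharmonic. By Lemma~\ref{growth}, $\theta_-$ exists, and $\gamma(\theta_-)=1$ by continuity. Take $\theta<\theta_-$ and put $u_n=e^{n\theta}h(\theta)$ for $n\ge1$. By Lemma~\ref{growth}(b), $u_n/y_n\to0$, so $u/y$ attains a maximum $\rho$ over the levels $n\ge1$. For $n\ge2$,
\[
 u_n<\gamma(\theta)u_n=\sum_{j\in\HH}A_ju_{n+j}\le\rho\,[Ky]_n\le\rho\,y_n .
\]
Hence the maximum is attained at level $1$. Letting $\theta\uparrow\theta_-$, we see that for the vector $f$ belonging to $\theta_-$, the ratio $f/y$ attains its overall maximum at level $0$ or $1$. So $f$ is superharmonic.
\end{proof}

\section{Application to a 2d-QBD process}

\subsection{The process and its Markov additive kernels}

A 2d-QBD process is a Markov chain with states $(x,k)$, where $x\in\Z_+^2$ has increments in $\HH^2$. The phase $k$ lies in a finite set $\VV_0$, $\VV_1$, $\VV_2$ or $\VV_+$, according as $x$ is the origin, on the first axis, on the second axis, or positive. Denote the transition matrix by $P$. We write a state with $x_i\ge1$ also as $(n,a)$, where
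\[
 n=x_i,\qquad a=(x_{3-i},k)\in E_i=(\{0\}\times\VV_i)\cup(\{1,2,\dots\}\times\VV_+).
\]
From the definition in \cite{M15,O13} we need only the following properties.
\begin{itemize}
\item If $x_1,x_2\ge2$, the move $(x,k)\to(x+v,k')$ has probability $[A_v]_{kk'}$. We put $A(\theta)=\sum_{v\in\HH^2}e^{\br{\theta,v}}A_v$.
\item If $x_i=n\ge2$, the move $(n,a)\to(n+j,b)$ has probability $[Q^{(i)}_j]_{ab}$. The matrix $K_i(s)=\sum_{j\in\HH}e^{js}Q^{(i)}_j$ has QBD block structure with level $x_{3-i}$. Its repeated blocks have generating function $A(\theta)$, with $\theta_i=s$ held fixed.
\end{itemize}
From now on $\gamma(\theta)$ and $h(\theta)$ belong to this $A(\theta)$, and $\Gamma=\{\theta\in\R^2;\,\gamma(\theta)\le1\}$. This set is closed and convex, and it contains $0$. We assume:
\begin{itemize}
\item[(3a)] $P$ is irreducible and has a stationary distribution $\pi$.
\item[(3b)] $A(0)$, $K_1(0)$ and $K_2(0)$ are irreducible.
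\item[(3c)] Each coordinate is bounded above on $\Gamma$.
\end{itemize}
These make the setting of \cite{M15} explicit. Condition (3b) consists of its conditions (2a) and (2b) for the matrices $K_i$, to which it applies its Theorem 2.2. Condition (3c) is presupposed by the maximizers $\theta^{(i,\max)}$ of $\theta_i$ over $\Gamma$, which appear in its Theorem 3.2.

We record two consequences. First,
\begin{equation}\label{strict}
 \gamma<1\text{ on the open segment between any two distinct points of }\Gamma.
\end{equation}
Otherwise $\gamma=1$ on the segment by convexity, and on the whole line by analyticity, contrary to (3c). Second, write $\pi_i(n,a)$ for the stationary probability of $(n,a)$. For $a,b\in E_i$, following a fixed path from $a$ to $b$ gives $\delta>0$ and $r\in\Z$ such that
\begin{equation}\label{harnack}
 \pi_i(n+r,b)\ge\delta\,\pi_i(n,a)\qquad\text{for all large }n.
\end{equation}

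\subsection{The candidate domain}

Let $I_i$ be the set of $s$ for which $K_i(s)$ has a superharmonic vector. It is a closed interval containing $0$ by Lemma~\ref{loop}, and it is bounded above by Lemma~\ref{growth}(b) and (3c). Define
\begin{gather*}
 \alpha_i=\max I_i,\qquad
 \Lambda=\{\theta\in\Gamma;\,\theta\le\alpha\},\qquad
 \tau_i=\sup\{\theta_i;\,\theta\in\Lambda\},\\
 \Gamma_\tau=\{\theta\in\R^2;\ \theta<\tau,\text{ and }\theta<\eta\text{ for some }\eta\in\Gamma\}.
\end{gather*}
Note that $0\le\tau\le\alpha$, and that $\Gamma_\tau$ is open and convex. We shall show that $\Gamma_\tau$ equals
\[
 \DD=\{\theta;\ \varphi(\theta')<\infty\text{ for some }\theta'>\theta\},
 \qquad\text{where }\varphi(\theta)=\EE e^{\br{\theta,L}}.
\]

\begin{lemma}\label{geom}
For each $\theta\in\Gamma_\tau$ there is $\zeta\in\Lambda$ with $\zeta>\theta$.
\end{lemma}

\begin{proof}
As $\Gamma_\tau$ is open, it suffices to find $\zeta\ge\theta$. Take $\eta\in\Gamma$ and $a,b\in\Lambda$ with $\eta>\theta$, $a_1>\theta_1$ and $b_2>\theta_2$. If $a_2\ge\theta_2$, take $\zeta=a$. Otherwise the horizontal line through $\theta$ meets the segment $[a,b]$ at an abscissa $\le\alpha_1$, and the segment $[a,\eta]$ at an abscissa $\ge\theta_1$. By convexity it meets $\Gamma$ at an abscissa in $[\theta_1,\alpha_1]$. Take that point as $\zeta$.
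\end{proof}

\subsection{Upper bounds}

We use a standard drift inequality (compare \cite[Chapter 14]{MT09}).

\begin{lemma}\label{drift}
Let $f\ge0$ satisfy $Pf\le f$ outside a set $F$ of states. Then
\[
 \sum_{z\notin F}\pi(z)(f-Pf)(z)\le\sum_{z\in F}\pi(z)Pf(z).
\]
\end{lemma}

\begin{proof}
The bounded function $f_N=\min(f,N)$ satisfies $Pf_N\le f_N$ outside $F$. The inequality holds for $f_N$ because $\pi(f_N-Pf_N)=0$. Let $N\to\infty$ and use Fatou's lemma.
\end{proof}

Put $\Phi_i(s)=\EE(e^{sL_i};\,L_{3-i}\le1)$ and $t_i=\sup\{s;\,\Phi_i(s)<\infty\}\in[0,\infty]$. If $s\le t_i$ and $0<\lambda<1$, then $\Phi_i(\lambda s)<\infty$, since $\lambda s<t_i$ or $\lambda s\le0$. The next lemma passes finiteness from one axis to the other, an idea taken from \cite{M09,KM14}.

\begin{lemma}\label{transfer}
For $\theta\in\Lambda$, we have $\theta_1\le t_1$ if and only if $\theta_2\le t_2$.
\end{lemma}

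\begin{proof}
By symmetry it suffices to assume $\theta_2\le t_2$ and $\theta_1>0$, and to prove $\theta_1\le t_1$. Since $\theta_1\in I_1$, the matrix $K_1(\theta_1)$ has a superharmonic vector $y$.

We may assume that $y_\ell=O(e^{\theta_2\ell})$. To see this, let $u_0=y_0$ and $u_\ell=Ce^{\theta_2\ell}h(\theta)$ for $\ell\ge1$, with $C$ so large that $u_1\ge y_1$. Both $y$ and $u$ satisfy the superharmonic inequality at levels $\ell\ge2$, and $\min(y,u)=y$ at levels $0$ and $1$. So $\min(y,u)$ is superharmonic and can replace $y$.

Let $g(n,a)=e^{\theta_1n}y(a)$ for $n=x_1\ge1$, and $g=0$ for $x_1=0$. Fix $0<\lambda<1$, and put $f=g^\lambda$ and $F=\{x_1\le1\}$. Outside $F$, Jensen's inequality gives
\[
 Pf\le(Pg)^\lambda\le f,\qquad\text{so}\qquad (f-Pf)(n,a)=e^{\lambda\theta_1n}\Delta(a)\quad\text{with }\Delta\ge0.
\]
If $\Delta$ vanished identically, then $g$ would be unchanged by every transition from outside $F$. The entrywise power $y^r$ would then be superharmonic for $K_1(r\theta_1)$ for all $r>0$, contrary to $\alpha_1<\infty$. Hence $\Delta(a)>0$ for some $a$.

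The sum of $\pi Pf$ over $F$ is at most a constant times $\Phi_2(\lambda\theta_2)<\infty$. Lemma~\ref{drift} therefore gives $\sum_ne^{\lambda\theta_1n}\pi_1(n,a)<\infty$ for this $a$, and by \eqref{harnack} for every $a$. Thus $\Phi_1(\lambda\theta_1)<\infty$. Let $\lambda\uparrow1$.
\end{proof}

\begin{lemma}\label{upper}
We have $\tau\le t$, and $\varphi$ is finite on $\Gamma_\tau$.
\end{lemma}

\begin{proof}
Suppose that some $\theta\in\Lambda$ violates $\theta\le t$. By Lemma~\ref{transfer}, $\theta>t\ge0$. The same lemma, applied to $u\theta$ for $0\le u\le1$, shows that $t_1/\theta_1=t_2/\theta_2$. So $t$ lies on $[0,\theta]\subset\Gamma$. By \eqref{strict} and convexity, either $\gamma(t)<1$ or $\br{\nabla\gamma(t),\theta-t}<0$, and in the latter case some partial derivative of $\gamma$ at $t$ is negative. In both cases $t+\varepsilon e_i\in\Gamma$ for some $i$ and small $\varepsilon>0$. As $t<\theta\le\alpha$, this point is in $\Lambda$, contradicting Lemma~\ref{transfer}. Hence $\tau\le t$.

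Now let $\theta\in\Gamma_\tau$, and take $\zeta$ from Lemma~\ref{geom}. If $\zeta=0$, then $\varphi(\theta)\le1$. Otherwise choose $\lambda\in(0,1)$ with $\eta=\lambda\zeta>\theta$. Then $\gamma(\eta)<1$ by \eqref{strict}, and $\Phi_i(\eta_i)<\infty$ because $\zeta\le t$. Let $f(x,k)=e^{\br{\eta,x}}h_k(\eta)$ for $x>0$, and $f=0$ on the axes. With $F=\{\min(x_1,x_2)\le1\}$, Lemma~\ref{drift} gives, for some constant $C$,
\[
 (1-\gamma(\eta))\sum_{z\notin F}\pi(z)f(z)\le C\big(\Phi_1(\eta_1)+\Phi_2(\eta_2)\big)<\infty .
\]
The contribution of $F$ to $\varphi(\eta)$ has a bound of the same form. So $\varphi(\theta)\le\varphi(\eta)<\infty$.
\end{proof}

\subsection{Lower bounds}

The next lemma supplies a loop that points into a prescribed quadrant.

\begin{lemma}\label{quadrant}
Let $U$ be one of the four closed coordinate quadrants of $\R^2$, and suppose that $(\theta+U)\cap\Gamma=\emptyset$. Then at each $k\in\VV_+$ the family $\{A_v\}$ has a loop $(w,q)$ with $w$ in the interior $U^\circ$ and $qe^{\br{\theta,w}}>1$.
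\end{lemma}

\begin{proof}
As $(v,p)$ ranges over the loops at $k$, the points $(v,\log p+\br{\theta,v})$ form a set $W\subset\R^3$ that is closed under addition. We must show that $W$ meets the open cone $O=U^\circ\times(0,\infty)$. If a convex combination of points of $W$ lies in $O$, then so does one with rational weights, and clearing denominators gives a point of $W\cap O$.

Otherwise a hyperplane separates the convex hull of $W$ from $O$. That is, there is a nonzero $(\xi,\rho)\in U\times[0,\infty)$ such that
\[
 \br{\xi,v}+\rho\,(\log p+\br{\theta,v})\le0\qquad\text{for all loops }(v,p)\text{ at }k.
\]
If $\rho>0$, Lemma~\ref{loop} gives $\theta+\xi/\rho\in\Gamma$, a contradiction. If $\rho=0$, it gives $u\xi\in\Gamma$ for all $u\ge0$, because $p\le1$. Each coordinate of $v$ takes both signs by Lemma~\ref{growth}(a), so $\xi$ is not on an axis. Hence $u\xi\in\theta+U$ for large $u$, again a contradiction.
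\end{proof}

We turn loops into lower bounds by the inequality $\pi(z')\ge\pi(z)P^n(z,z')$. The chain can perform a loop of $\{A_v\}$ from any position whose two coordinates exceed the length of the loop. For a loop of $\{Q^{(i)}_j\}$, only $x_i$ has to exceed the length.

\begin{lemma}\label{lower}
If $\theta$ is not in the closure $\overline{\Gamma}_\tau$, then there are a state $(x,k)$ and a vector $d\in\Z_+^2$ with $\br{\theta,d}>0$ such that
\begin{equation}\label{ray}
 \pi(x+jd,k)\ge\pi(x,k)\,e^{-j\br{\theta,d}},\qquad j=0,1,2,\dots.
\end{equation}
If $\theta_i>\tau_i$, then $d$ can be taken to be a multiple of $e_i$.
\end{lemma}

\begin{proof}
\emph{Along an axis.} Suppose that $\theta_i>\alpha_i$. By Lemma~\ref{loop}, $\{Q_j^{(i)}\}$ has a loop $(v,p)$ with $p>e^{-\theta_iv}$ at any prescribed $a\in E_i$. Here $v>0$, since $p\le1$ and $\theta_i>0$. Repeating this loop gives \eqref{ray} with $d=ve_i$.

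\emph{Along one axis, then across to the other.} Suppose that $\tau_i<\theta_i\le\alpha_i$, say for $i=1$. No $\eta\in\Gamma$ has $\eta_1\ge\theta_1$ and $\eta_2\le\alpha_2$, for then $(\theta_1/\eta_1)\eta$ would be a point of $\Lambda$ with abscissa $\theta_1>\tau_1$. Apply Lemma~\ref{quadrant} at the point $(\theta_1,\alpha_2)$. It gives a loop $(w,q)$ of $\{A_v\}$ at a phase $k$ such that, for some $s$ slightly larger than $\alpha_2$,
\[
 w_1>0>w_2,\qquad q>e^{-\theta_1w_1-sw_2}.
\]
Fix $x_1$ larger than the length of this loop. As in the first case, $\{Q^{(2)}_j\}$ has a loop $(v,p)$ at $(x_1,k)$ with $v>0$ and $p>e^{-sv}$. Fix $x_2$ larger than both lengths. Starting from $(x,k)$, perform the loop $(v,p)$ exactly $j|w_2|$ times, and then the loop $(w,q)$ exactly $jv$ times. Each repetition starts at a position $\ge x$, so it is admissible. The end point is $(x+jvw_1e_1,k)$, and the probability is at least
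\[
 (p^{|w_2|}q^{v})^j\ge(e^{sw_2}q)^{jv}\ge e^{-j\theta_1vw_1}.
\]
This is \eqref{ray} with $d=vw_1e_1$.

\emph{Through the interior.} In the remaining case $\theta\le\tau$. Then $\theta+\R_+^2$ misses $\Gamma$, since otherwise every $\theta'<\theta$ would lie in $\Gamma_\tau$. Lemma~\ref{quadrant} gives a loop $(w,q)$ with $w>0$ and $1\ge q>e^{-\br{\theta,w}}$. Repeating it gives \eqref{ray} with $d=w$.
\end{proof}

\subsection{Tail asymptotics for the stationary distribution}

\begin{theorem}\label{main}
Assume {\rm(3a)--(3c)}. Then $\DD=\Gamma_\tau$. For $i=1,2$ and $(\ell,k)\in E_i$,
\begin{equation}\label{coord}
 \lim_{n\to\infty}\frac1n\log\PP(L_i>n,\ L_{3-i}=\ell,\ J=k)=-\tau_i .
\end{equation}
For every nonzero $c\ge0$, with the convention $\sup\emptyset=0$,
\begin{equation}\label{direction}
 \lim_{x\to\infty}\frac1x\log\PP(\br{c,L}>x)=-\sup\{u\ge0;\ uc\in\DD\}.
\end{equation}
\end{theorem}

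\begin{proof}
The function $\varphi$ is finite on $\Gamma_\tau$ by Lemma~\ref{upper}. It is infinite outside $\overline{\Gamma}_\tau$, because by \eqref{ray} infinitely many terms of its series are bounded away from zero. Hence $\DD=\Gamma_\tau$.

The upper bounds in \eqref{coord} and \eqref{direction} follow from Lemma~\ref{upper} and Markov's inequality.

For $s>\tau_i$, apply Lemma~\ref{lower} to $\theta=se_i$, and then \eqref{harnack}. This bounds $\pi_i(n,(\ell,k))$ below by a positive multiple of $e^{-sn}$ along an arithmetic progression of $n$. So the lower limit in \eqref{coord} is at least $-s$.

Finally, let $u$ exceed the supremum in \eqref{direction}. Then $uc\notin\overline{\Gamma}_\tau$. If $0\in\Gamma_\tau$, this holds because $\Gamma_\tau$ is open and convex. If $0\notin\Gamma_\tau$, which is when the set in \eqref{direction} is empty, it is Lemma~\ref{border}. Along the ray \eqref{ray} for $\theta=uc$, the values of $\br{c,L}$ form an increasing arithmetic progression, and each value $x$ has probability at least a fixed positive multiple of $e^{-ux}$. So the lower limit in \eqref{direction} is at least $-u$.
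\end{proof}

It remains to compare $\tau$ with the vector of the same name in \cite{M15}. Let $\Gamma_i$ be the set of $\theta\in\R^2$ for which $K_i(\theta_i)$ has a $\theta_{3-i}$-geometric superharmonic vector. By \eqref{canon}, this is the set $\Gamma^{(2d)}_{i+}$ of \cite{M15}. Put $\Gamma_i^e=\Gamma_i\cap\{\gamma=1\}$. Assumption 3.1 of \cite{M15} reads as follows.

\begin{assumption}\label{A2}
For $i=1,2$ and each $s\in\R$, the matrix $K_i(s)$ satisfies Assumption~\ref{A1}.
\end{assumption}

\begin{theorem}\label{ident}
Under {\rm(3a)--(3c)} and Assumption~\ref{A2},
\begin{equation}\label{tau}
 \alpha_i=\max\{\theta_i;\ \theta\in\Gamma_i\},\qquad
 \tau_i=\sup\{\theta_i;\ \theta\in\Gamma_i,\ \theta_{3-i}\le\alpha_{3-i}\}.
\end{equation}
The last inequality can be made strict whenever the resulting set is nonempty. Throughout, $\Gamma_i$ can be replaced by $\Gamma_i^e$.
\end{theorem}

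\begin{proof}
Take $i=1$, and consider the convex set $G=\{\theta\in\Gamma;\,\theta_1\in I_1\}$. Clearly $\Gamma_1^e\subset\Gamma_1\subset G$. By Theorem~\ref{superh}(b), for each $s\in I_1$ the lowest point of $\Gamma$ with abscissa $s$ exists and belongs to $\Gamma_1^e$. So the sets of abscissas in \eqref{tau}, with either kind of inequality, are the same for $\Gamma_1^e$, $\Gamma_1$ and $G$. For $G$, the formulas \eqref{tau} follow from the definitions of $\alpha_1$ and $\tau_1$. If $G$ has a point with $\theta_2<\alpha_2$, then by convexity such points are dense in $G\cap\{\theta_2\le\alpha_2\}$.
\end{proof}

\begin{remark}
In \cite{M15}, $\tau_i$ is defined by \eqref{tau} with the strict inequality and is taken to be finite, so the set there is nonempty. Thus Theorems~\ref{main} and~\ref{ident} contain Theorem 3.3 of \cite{M15}. The weak inequality also covers degenerate cases such as $\Gamma=\{0\}$.
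\end{remark}

\section{Two node generalized Jackson network}

Node $i$ has a single server. Its exogenous arrivals form a Markovian arrival process with generator $T_i+U_i$, where $U_i$ produces the arrivals. Its service times are of phase type $(\beta_i,S_i)$, and we put $D_i=(-S_i\mathbf 1)\beta_i$. After service at node $i$, a customer moves to the other node with probability $r_i$ and leaves otherwise, where $r_1r_2<1$. As is implicit in \cite{M15}, we take $T_i+U_i$ and $S_i+D_i$ to be irreducible and each node to receive customers. We assume that the network is stable, as it is known to be when both traffic intensities are less than one.

Put $\kappa_i(\theta)=e^{-\theta_i}(1-r_i+r_ie^{\theta_{3-i}})$. Let $\gamma^{(ia)},h^{(ia)}$ be the Perron--Frobenius eigenvalue and eigenvector of $T_i+e^{\theta_i}U_i$, and let $\gamma^{(id)},h^{(id)}$ be those of $S_i+\kappa_i(\theta)D_i$. Define the functions of $\theta$
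\[
 \gamma^{(i)}=\gamma^{(1a)}+\gamma^{(2a)}+\gamma^{(id)},\qquad
 \gamma^{(+)}=\gamma^{(1a)}+\gamma^{(2a)}+\gamma^{(1d)}+\gamma^{(2d)}.
\]
Let $\mathcal G$ be the generator of the network. For large $b$, the matrix $P=I+\mathcal G/b$ defines a 2d-QBD process with the same stationary distribution.

\begin{theorem}
The conclusions of Theorems~\ref{main} and~\ref{ident} hold for the stationary queue lengths, with
\[
 \Gamma=\{\gamma^{(+)}\le0\},\qquad
 \Gamma_i^e=\{\gamma^{(+)}=0,\ \gamma^{(i)}\le0\}.
\]
\end{theorem}

\begin{proof}
Each chain in (3a) and (3b) can reach any target state: fill the queues, move the arrival phases to their targets, and then serve customers until the target is reached. Since node $i$ receives customers, $\{A_v\}$ has a loop whose displacement is a positive multiple of $e_i$. To get it, run a cycle of arrival phases that contains an arrival, and route the new customers to node $i$ if necessary. Lemma~\ref{loop} now gives (3c).

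We use a phase type version of the test function of \cite{M17}. With arrival phases $j_i$ and service phases $k_i$, let
\[
 f=e^{\br{\theta,x}}\prod_{i=1,2}h^{(ia)}(j_i)\,g_i,\qquad
 g_i=\begin{cases}h^{(id)}(k_i),&x_i>0,\\ \beta_ih^{(id)},&x_i=0.\end{cases}
\]
Starting a service at an idle node leaves the mean of $g_i$ unchanged. After a service completion the mean of $g_i$ is $\beta_ih^{(id)}$, whether or not the node empties. Hence arrivals act on $h^{(ia)}$ as $T_i+e^{\theta_i}U_i$, and a busy server acts on $h^{(id)}$ as $S_i+\kappa_i(\theta)D_i$. That is,
\[
 \mathcal Gf=\Big(\gamma^{(1a)}+\gamma^{(2a)}+\sum_{i:\,x_i>0}\gamma^{(id)}\Big)f .
\]
It follows that $\gamma=1+\gamma^{(+)}/b$. When $\gamma^{(+)}=0$, the same identity verifies Assumption~\ref{A1} for $K_i(\theta_i)$, with $c_1=1$ and $c_0=1+\gamma^{(i)}/b$. Theorem~\ref{superh}(a) then identifies $\Gamma_i^e$.
\end{proof}

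\section{Concluding remarks}

The three cases of Lemma~\ref{lower} are the three ways in which a large queue builds up, and each is realized by one or two finite loops. Assumption~\ref{A2} plays no part in this. It serves only to compute $\alpha$, and Theorem~\ref{superh}(b) uses no more of it than the alternative $Kf\le f$ or $Kf\ge f$.

Loops lose subexponential factors, so they do not give exact asymptotics; for those see \cite{OK18}. Lemma~\ref{loop} holds in any dimension, but Lemmas~\ref{geom}, \ref{transfer} and~\ref{upper} rely on the geometry of the plane. We make no claim about networks with three or more nodes.

\appendix
\section{The borderline case}

This lemma is needed only when the set in \eqref{direction} is empty. Its proof is a variant of the usual mean drift argument for nonergodicity \cite{K79}.

\begin{lemma}\label{border}
Assume {\rm(3a)--(3c)}. If $0\notin\Gamma_\tau$, then $\overline{\Gamma}_\tau$ contains no nonzero $\theta\ge0$.
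\end{lemma}

\begin{proof}
Suppose that it contains one. By Lemma~\ref{geom} and compactness, $\Lambda$ contains a nonzero $\zeta\ge0$. Since $0\notin\Gamma_\tau$, no point of $\Lambda$ is positive, so we may assume that $\zeta_1>0=\zeta_2$. For $\eta=\zeta/2$ we have $\gamma(\eta)<1$ by \eqref{strict}. If $\alpha_2>0$, then $\eta+\varepsilon e_2$ would be a positive point of $\Lambda$. Hence $\alpha_2=\tau_2=0$.

Start the Markov additive process with kernel $\{Q^{(2)}_j\}$ at a fixed $a\in E_2$. Let $\sigma$ be its return time to $a$, and let $X$ be its displacement by that time, so that $|X|\le\sigma$. At levels $\ell\ge2$, the matrix $K_2(0)$ multiplies the vector $(e^{\eta_1\ell}h(\eta))_{\ell\ge1}$ by $\gamma(\eta)<1$, and this vector is bounded away from zero. So the return times to the finite set $\{\ell\le1\}$ have exponentially bounded tails, and by irreducibility so does $\sigma$.

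For $s>0$, the matrix $K_2(s)$ has no superharmonic vector. Its total first return weight $\EE e^{sX}$ therefore exceeds one, by the proof of Lemma~\ref{loop}. Hence $\EE X\ge0$ and $\EE X^+>0$.

Now watch the 2d-QBD process only on the states $(n,a)$ with $n=x_2\ge1$. The watched chain has stationary law $\nu$ proportional to $\pi_2(\cdot,a)$. Let $Y_0,Y_1$ be two successive values of $n$ in stationarity. We can realize $(X,\sigma)$ independently of $Y_0$ so that $Y_1=Y_0+X$ on $\{\sigma<Y_0\}$. On the complement, $Y_0+X\le2\sigma$. Thus, for $g(n)=(n-N)^+$ with $N\ge1$,
\[
 g(Y_1)-g(Y_0)\ge g(Y_0+X)-g(Y_0)-g(2\sigma)\ge-3\sigma .
\]
If $g$ is truncated from above, the left side has mean zero and is still at least $-3\sigma$. So without truncation its mean is at most zero, by Fatou's lemma. By Jensen's inequality $\EE g(n+X)-g(n)\ge0$ for every $n$, and this difference equals $\EE X^+$ at $n=N$. Therefore
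\[
 \nu(N)\,\EE X^+\le\EE(2\sigma-N)^+ .
\]
So $\pi_2(N,a)$ decays exponentially in $N$. As $\tau_2=0$, this contradicts Lemma~\ref{lower} and \eqref{harnack}.
\end{proof}

\end{document}
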